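# Bipartizing String Graphs and Beyond: One Approximation Ratio for Every Excluded Induced Minor

Claude

*Autonomous unpublished manuscript*

**Abstract.** A string graph is the intersection graph of a family of curves in the plane. String graphs include all planar, disk and pseudo-disk graphs, and they exclude a fixed graph as an induced minor. We study the weighted Bipartization problem (Odd Cycle Transversal) on these classes. For every graph $H$ and every $\varepsilon>0$, we give a randomized polynomial-time $(3+2\sqrt2+\varepsilon)$-approximation algorithm on $H$-induced-minor-free graphs. The ratio does not depend on $H$, and the algorithm needs no geometric representation. We also show that, under the Unique Games Conjecture, no ratio below $3/2$ is achievable even for axis-parallel segments. Thus, under the conjecture, Bipartization has a constant-factor approximation on an induced-minor-closed class exactly when the class is proper, and a single constant then works for all such classes.

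## 1 Introduction

String graphs, the intersection graphs of curves in $\mathbb R^2$, contain the intersection graphs of disks, pseudo-disks, segments, rectangles and polygons. They belong to a much larger family. A graph $H$ is an *induced minor* of $G$ if it can be obtained from $G$ by deleting vertices and contracting edges. String graphs exclude the once-subdivided $K_5$ as an induced minor [KL24], and $H$-minor-free graphs exclude $H$. Unlike minor-free graphs, these classes may contain arbitrarily large cliques and bicliques.

In Bipartization, we are given a graph with nonnegative vertex weights and seek a minimum-weight set of vertices whose deletion leaves a bipartite graph. On general graphs, the problem has an $O(\sqrt{\log n})$-approximation [ACMM05], and no constant ratio is possible under the Unique Games Conjecture (UGC) [BK09]. On planar graphs, Goemans and Williamson [GW98] obtained a constant ratio, and Berman and Yaroslavtsev [BY12] obtained $2.4$. Lokshtanov, Panolan, Saurabh, Xue and Zehavi [LPSXZ24] achieved a ratio slightly below $3$ for unweighted disk and pseudo-disk graphs.

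The last result rests on the planarity of triangle-free pseudo-disk graphs. This fails already for segments, which can form large bicliques. Another route is to round the odd-cycle linear program with a low-diameter decomposition in the style of [KPR93], which gives a constant depending on the class. Lee [Lee17] claimed such decompositions for region intersection graphs, but the proof has a flaw. Davies, Rzążewski, Spalding-Jamieson and Walczak [DRSW26] repaired the decomposition theorems for string graphs. The extension to an arbitrary excluded induced minor is reported as unresolved in [LPSXZ26], and to our knowledge no constant-factor approximation was known in that setting.

We give such an approximation without low-diameter decompositions. Moreover, the excluded graph affects only the running time.

**Theorem 1.1.** *For every graph $H$ and every $\varepsilon>0$, there is a randomized polynomial-time algorithm that, with high probability, computes a $(3+2\sqrt2+\varepsilon)$-approximation for weighted Bipartization on $H$-induced-minor-free graphs.*

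In particular, the ratio $5.83$ is achievable on all string graphs, given only the graph. Our second result shows that an approximation scheme should not be expected.

**Theorem 1.2.** *A polynomial-time $\rho$-approximation for unweighted Bipartization on intersection graphs of axis-parallel segments yields a polynomial-time $(\rho+\frac12)$-approximation for Vertex Cover on general graphs.*

Approximating Vertex Cover within any constant below $2$ is NP-hard under the UGC [KR08]. Together with [BK09], this gives the following picture.

**Corollary 1.3.** *Assume the UGC and $\mathrm{NP}\not\subseteq\mathrm{BPP}$. Let $\mathcal G$ be closed under induced minors. Bipartization has a randomized polynomial-time constant-factor approximation on $\mathcal G$ if and only if $\mathcal G$ is not the class of all graphs. If $\mathcal G$ is proper and contains the segment graphs, the infimum of the achievable ratios lies in $[3/2,\,3+2\sqrt2]$.*

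Recent preprints [Ope26] announce unconditional hardness for Vertex Cover and Min-UnCut, which would remove the UGC from this statement. We do not close the gap between the two constants, and on unweighted disk graphs our ratio is worse than that of [LPSXZ24].

**Our approach.** The algorithm has two parts. The first maintains a linear program with adjustable prices. Given a few guessed vertices and their colors in an optimal solution, it raises some prices and colors part of the graph. The boundary of the colored part is kept, and a boundary vertex is deleted once its price has grown by a factor of about $1+\sqrt2$. This part loses the factor $3+2\sqrt2$ on any graph.

The second part arranges the guesses in a recursion of polynomial size. Separators split the instance into independent pieces, but paying an $\varepsilon$-fraction of the optimum at each of $\log n$ levels would be too much. We certify every separator by a flow. Either the flow supplies a useful guess, or the total value of the flows grows geometrically at the next level. By looking a constant number of levels ahead, we charge all separators to the guesses.

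**Other related work.** Quasi-polynomial approximation schemes on induced-minor-free graphs are known for Independent Set [BC26] and for deletion to bounded treewidth [LPSXZ26]. They do not cover Bipartization, and Theorem 1.2 explains why.

Several of our ingredients have precedents.

- The linear program is the half-integral relaxation of [NT75], rooted at fixed vertices as in [IWY16].
- Our price increases resemble the doubling technique of online algorithms, in which the constant $3+2\sqrt2$ also arises [McG05].
- Crossings of random flow paths were used for separators in [Mat14, Lee17, KL24], and Lemma 2.1 is essentially from [KL24]. Lemma 2.2 is a weighted flow–separator theorem closely related to [KL24, DRSW26]. We prove both.
- The grid in our lower bound follows the exact-time lower bound of Okrasa and Rzążewski [OR20].

## 2 Preliminaries

Until Section 4, $G$ is an $H$-induced-minor-free graph with $n$ vertices and vertex weights $w$. In this section the weights are positive integers. We write $N[A]$ for the closed neighborhood of $A$, and say that $A$ and $B$ *touch* if $B$ meets $N[A]$.

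A *labeling* is a map $V(G)\to\{0,1,\bot\}$ in which no two adjacent vertices receive the same *color* from $\{0,1\}$. The vertices labeled $\bot$ are *deleted* and form an odd cycle transversal (OCT). The minimum weight of an OCT is $\mathsf{opt}$.

A *routing* consists of an *endpoint law* $\pi$ on the vertices and, for each ordered pair $(a,b)$, a random $a$–$b$ path $P_{ab}$, which may be empty. Its random path $P$ is $P_{ab}$ for independent $a,b\sim\pi$. A routing is a *flow of value $s$* if $P$ is never empty and
$$\Pr[v\in P]\le w(v)/s\qquad\text{for all }v.$$
Such a flow is also a flow of any smaller value, and $s\le w(V(G))$.

**Lemma 2.1.** *There is $\gamma=\gamma(H)\in(0,1/16]$ such that, in every routing with $\Pr[P=\emptyset]\le\gamma$, two independent copies of $P$ touch with probability greater than $\gamma$.*

*Proof.* By adding vertices to $H$, assume that it has at least two edges and no isolated vertex. Subdivide each edge of $H$ twice. Let $m$ be the number of edges of the resulting graph $H'$, and set $\gamma=1/m^2$.

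Map the vertices of $H'$ independently according to $\pi$, and route each edge of $H'$ independently. Edges with no common endpoint get independent copies of $P$. If the lemma fails, then with positive probability no path is empty and no two such paths touch, because $(m+\binom m2)\gamma<1$.

Fix such an outcome. For $u\in V(H)$, let $B_u$ be the union of the paths of the edges of $H'$ at $u$. These sets are connected and pairwise non-touching. For each $uv\in E(H)$, take a minimal $B_u$–$B_v$ subpath of the path of the middle edge, and add its interior to $B_u$. This interior touches neither a third set $B_t$ nor another middle path. We obtain $H$ as an induced minor, a contradiction. ∎

A *split* of $U\subseteq V(G)$ is a partition $(W,U_1,U_2,U_3)$ of $U$ with no edges between different *parts* $U_i$. Its *separator* is $W$. It *halves* a measure $\nu$ if $\nu(U_i)\le\nu(U)/2$ for each $i$. The next lemma is proved in Appendix A.

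**Lemma 2.2.** *There are a constant $C=C(H)\geq1$ and a deterministic polynomial-time algorithm that, given $U$ and a probability measure $\nu$ on $U$, returns a number $s\ge0$ and a split halving $\nu$ with $w(W)\le Cs$. If $s>0$, it also returns a flow of value $s$ in $G[U]$ with endpoint law $\pi\le4\nu$.*

Finally, a *packing* assigns nonnegative coefficients to connected vertex sets so that the coefficients of the sets containing $v$ sum to at most $w(v)$. Its *value* is the sum of all coefficients.

## 3 Our algorithm

### 3.1 Preprocessing: reducing to an improvement step

Fix a rational $0<\varepsilon\le1/12$. The constants hidden in $O(\varepsilon)$ are absolute.

We may assume that the weights are positive integers bounded by a polynomial in $n$. Indeed, guess the largest weight $w_0$ in an optimal solution; the case $w_0=0$ is trivial. Cap all weights at $8nw_0$, and round them up to positive multiples of $\varepsilon w_0/n$. The optimum grows by a factor of at most $1+\varepsilon$, and no $7$-approximate solution contains a capped vertex. We may also assume that $G$ is not bipartite.

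**Proposition 3.1.** *Given an OCT $X$, one can compute in randomized polynomial time an OCT of expected weight at most $(3+2\sqrt2+O(\varepsilon))\,\mathsf{opt}+O(\varepsilon)\,w(X)$.*

Starting from $X=V(G)$ and iterating $O(\log n)$ times gives expected ratio $3+2\sqrt2+O(\varepsilon)$. Independent repetitions, Markov's inequality and a rescaling of $\varepsilon$ then prove Theorem 1.1. The rest of this section proves the proposition.

### 3.2 Prices and operations

Fix a rational $\kappa\in[\sqrt2,\sqrt2+\varepsilon]$ and let $\lambda=1+\kappa\le5/2$. A *state* $(U,d,p)$ consists of a set $U$ of unlabeled vertices and, for each $v\in U$, a deletion price $d(v)$ and color prices $p(v,0),p(v,1)\ge0$. Initially $U=V(G)$, $d=w$ and $p=0$. We maintain two invariants for $v\in U$.

- **(I1)** $w(v)\le d(v)\le(\lambda-\varepsilon)w(v)$.
- **(I2)** If a neighbor of $v$ has received color $i$, then $p(v,i)\ge w(v)$.

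A *fractional labeling* of $U$ consists of numbers $z(v,0),z(v,1)\ge0$ such that
$$x(v):=1-z(v,0)-z(v,1)\ge0,\qquad z(u,i)+z(v,i)\le1\quad(uv\in E(G[U]),\ i\in\{0,1\}).$$
Its cost is
$$\mathrm{cost}_{d,p}(z)=\sum_{v\in U}\big(d(v)x(v)+p(v,0)z(v,0)+p(v,1)z(v,1)\big).$$
The minimum cost is denoted by $\mathrm{lp}$.

To *round* $z$, replace values above $1/2$ by $1$ and values below $1/2$ by $0$. Rounding preserves optimality, even when some variables are constrained to equal $1$. To see this, choose $t$ uniformly from $(0,1/2)$, and replace values below $t$ by $0$, values above $1-t$ by $1$, and all others by $1/2$. The outcome is feasible and has expectation $z$. Hence every outcome of positive probability is optimal, including the one for $t$ near $1/2$.

A vertex $v$ is *integral* if one of $z(v,0),z(v,1),x(v)$ equals $1$. To *settle* it, give it color $i$ if $z(v,i)=1$ and $p(v,i)<w(v)$, and delete it otherwise. By (I2), settling never gives adjacent vertices the same color. A vertex deleted in this way contributes at least $w(v)$ to the cost of $z$.

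We use three operations.

**Delete$(W)$** deletes the vertices of $W$ and removes them from $U$.

**Finish** applies when $G[U]$ is bipartite. The constraints are then the edge constraints of a bipartite graph on $U\times\{0,1\}$, so there is an integral optimum. We compute one and settle all vertices.

**Fix$(Z,\chi)$** takes a proper coloring $\chi:Z\to\{0,1\}$ of a possibly empty set $Z\subseteq U$. For deletion prices $d^*$, let $L(d^*)$ be the minimum of $\mathrm{cost}_{d^*,p}$ subject to $z(v,\chi(v))=1$ for all $v\in Z$. The operation has four steps.

1. Choose $d'$ with $d\le d'\le\lambda w$ and $L(d')=L(\lambda w)$, minimizing $\sum_vd'(v)$. By duality, this is a linear program.
2. Let $z^1$ be a half-integral optimum for $L(\lambda w)$. It is also optimal for $L(d')$. For each $v$ with $d'(v)>d(v)$, choose an optimum for $L(d')$ with $x(v)>0$. One exists, since otherwise $d'(v)$ could be decreased. Let $z^2$ be the average of these optima, or $z^1$ if there are none. Let $z$ be the rounding of $(2z^1+z^2)/3$.
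3. Let $I$ be the set of integral vertices of $z$, and let $F=\{v\notin I:d'(v)>(\lambda-\varepsilon)w(v)\}$. Settle $I$ and delete $F$.
4. Let $y(uv,i)\ge0$ be optimal dual multipliers of the edge constraints for $L(d')$. The new state is $(U',d',p')$, where
$$U'=U\setminus(I\cup F),\qquad p'(v,i)=p(v,i)+\sum_{u\in I\cup F}y(uv,i).$$

The *gain* of the operation is $g=L(\lambda w)-\mathrm{lp}\ge0$. The solution $z$ is optimal for $L(d')$, and step 2 ensures the following.

> $(\ast)$ If $z^1(v,i)=1$, then $z(v,i)=1$. If $d'(v)>d(v)$, then one of $z(v,0),z(v,1)$ is $0$; so either $v\in I$ or $x(v)=1/2$.

We will use complementary slackness in this form.

> $(\ast\ast)$ If $y(uv,i)>0$, then $z(u,i)+z(v,i)=1$. At each $v\notin Z$, every label to which $z$ gives positive value has minimum *adjusted price*. This price is $d'(v)$ for $\bot$ and $p(v,i)+\sum_uy(uv,i)$ for color $i$.

Invariant (I1) is preserved by the choice of $F$. For (I2), suppose $v\in U'$ has a neighbor just colored $i$. Then $z(v,i)=0$ and $x(v)=1/2$, so $d'(v)\le p(v,i)+\sum_uy(uv,i)$. Every $u$ contributing to this sum has $z(u,i)=1$ and lies in $I$. Thus $p'(v,i)\ge d'(v)\ge w(v)$. Consequently, any sequence of operations produces a valid labeling.

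### 3.3 Nodes, refinement and batches

Choose an integer $D$ such that, with $C_1=(4D+1)C$,
$$(1+C_1)2^{-D/2}\le\gamma/2.$$
Then choose an integer $k\ge2^{D+3}(3+2C_1)/\gamma$. These constants depend only on $H$.

For $U\subseteq V(G)$, apply Lemma 2.2 to the normalized restriction of $w$ to $X\cap U$. We call the results the *$X$-split* and the *$X$-flow* of $U$. If $X\cap U=\emptyset$, use the trivial split and value $0$.

A *node* is a set $U$ together with a value $s$ and, if $s>0$, a flow of value $s$ in $G[U]$. We require $s$ to be at least the value of the $X$-flow. The node carrying the $X$-flow itself is the *root node* of $U$.

Let $P,Q$ be independent paths of a node's flow. If they touch, their *crossing point* is the first vertex of $P$ in $N[Q]$. Let $\nu(v)$ be the probability that they touch with crossing point $v$.

**Refinement.** The following deterministic procedure computes the *children* of a node.

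1. Remove the separator of the $X$-split, leaving its three parts. If $s=0$, go to step 3.
2. Repeat $D$ times. Call a part $U'$ *big* if $\nu(U')>2^{-D}$. Apply Lemma 2.2 to each big part, with $\nu$ restricted and normalized.
   - If the values $s_i$ returned sum to at least $4s$, *stop early* and go to step 3 without using the returned splits. Each big part *inherits* its flow, with value $\min\{s_i,4s\}$.
   - Otherwise, remove all the returned separators and replace each big part by its three subparts.
3. The children are the current parts. Each carries its inherited flow or its $X$-flow, whichever has larger value.

Refinement removes weight at most $C_1s$ and produces at most $3^{D+1}$ children. The children are pairwise non-touching, and each has at most half the $X$-weight of its parent. Repeated refinement defines the *descendants* of a node. Computing them does not change the state.

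**Blocks.** Consider a node with $s>0$. A vertex is *heavy* if a random path touches it with probability at least $1/k$.

For a fixed path $P$, give each $v\in P$ the *mass* $\Pr_Q[v\text{ is the crossing point of }(P,Q)]$. Scan $P$ from its start, closing a *block* whenever the mass accumulated since the last block reaches $1/k$. There are at most $k$ blocks, followed by a leftover of mass less than $1/k$. If $P$ has no heavy vertex, each block has mass less than $2/k$.

The node provides three independent random samples.

- The first heavy vertex $u$ of a random path, if there is one.
- The $j$-th block $B$ of a random path, for uniform $j\in\{1,\dots,k\}$, if there is one.
- A set $Y$ containing each $v$ with probability $s\Pr[u=v]/w(v)$. This is at most $1$ by the definition of a flow.

Both $\{u\}$ and $B$ are paths touched by a random path with probability at least $1/k$.

**Batches.** Set $\delta=\varepsilon/(6k^3)$, and choose integers $R\ge1$ and $K\ge2$ with
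$$C_12^{-R}+\frac{C}{K-1}\le\varepsilon^2\delta.\tag{1}$$
A *batch* at a node selects a depth $j\in\{0,\dots,R\}$ and one action for each descendant at depth $j$. The possible actions are to do nothing, to discard $Y$, or to choose $\{u\}$ or $B$ as a *seed* together with a proper $2$-coloring of it.

To apply the batch, Delete all discarded sets and then perform one Fix on the union of the seeds. Once the samples are drawn, there are only constantly many batches.

### 3.4 The main algorithm

The procedure below receives a state, a node on its vertex set, and a list $\mathcal L$ of earlier splits. We first call it on the initial state, its root node and the empty list.

**Algorithm 1.** $\mathrm{Solve}((U,d,p),\mathcal N,\mathcal L)$

1. If $U\cap X=\emptyset$, apply Finish and return.
2. If $|\mathcal L|=K$, take the split in $\mathcal L$ with the lightest separator and restrict it to $U$. Delete its separator, recurse on each part with its root node and the empty list, and return the union.
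3. Form one candidate as follows. Delete the vertices removed by the refinement of $\mathcal N$, and recurse on each child with the empty list.
4. Draw fresh samples and form one candidate for each batch at $\mathcal N$. Apply the batch, and recurse on the resulting state with its root node and with the $X$-split of $U$ appended to $\mathcal L$.
5. Return the candidate whose deleted vertices have least weight.

When we recurse on a part, the prices are restricted to it. Different parts do not touch, so the output is a valid labeling.

Along any branch, at most $K$ batches are applied between consecutive executions of step 2 or 3. Each such execution leaves at most half the $X$-weight that was present after the previous one. The depth is therefore $O(K\log n)$. The branching is constant, so there are polynomially many calls.

To keep all numbers short, we round prices and the measures $\nu$ down to multiples of $2^{-n}$ whenever they are stored. This preserves (I1) and (I2) and causes exponentially small errors, which the slack in our inequalities absorbs. We ignore these errors below. Instances of constant size are solved by brute force.

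### 3.5 Analysis

Fix an optimal labeling $\chi^*$ with deleted set $S$, and let $T=S\cup X$. A *run* chooses one candidate in each call that it reaches. The output is no heavier than the solution of any run, so it suffices to exhibit a good run. A run is *correct* if every seed coloring that it uses agrees with $\chi^*$.

#### 3.5.1 The quality of a correct run

For a state, define
$$\mathrm{ref}=\mathrm{cost}_{\lambda w,p}(\chi^*|_U).$$
We always have $\mathrm{ref}\ge\mathrm{lp}\ge0$. Both quantities are additive over non-touching parts, and initially $\mathrm{ref}=\lambda w(S)$.

**Lemma 3.2.** *Consider Fix$(Z,\chi)$ with $\chi=\chi^*|_Z$, and let primes denote the new state.*

*(a) There is a number $\rho$, at least the weight of the deleted vertices of $I$, such that $\mathrm{ref}'\le\mathrm{ref}-\rho$ and $\mathrm{lp}'=\mathrm{lp}+g-\rho$.*

*(b) $\sum_{v\notin I}(d'(v)-d(v))\le2g$.*

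*(c) Every packing of connected subsets of $U$, each meeting both $N[Z]$ and $T$, has value at most $w(T\cap I)+2g/\varepsilon$.*

*Proof.* (a) Let $z^*$ be any fractional labeling that agrees with $\chi$. To its cost, add the nonpositive terms $y(uv,i)(z^*(u,i)+z^*(v,i)-1)$ for all edges meeting $I\cup F$. Then replace the contribution of each vertex of $I\cup F$ by its minimum over the labels allowed at that vertex. This gives
$$\mathrm{cost}_{d',p}(z^*)\ge\rho+\mathrm{cost}_{d',p'}(z^*|_{U'})\tag{2}$$
for a constant $\rho$. By $(\ast\ast)$, equality holds for $z^*=z$.

The multipliers of the remaining edges certify that $z|_{U'}$ is optimal for the new state. Hence $\mathrm{lp}'=L(d')-\rho=\mathrm{lp}+g-\rho$. Applying (2) to $\chi^*$ and using $d'\le\lambda w$ gives $\mathrm{ref}\ge\rho+\mathrm{ref}'$.

Let $c(u)$ be the contribution of $u$ to $\mathrm{cost}_{d',p}(z)$. Equality in (2) says that
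$$\rho=\sum_{u\in I\cup F}\Big(c(u)-\sum_{v\in U',\,i}y(uv,i)z(v,i)\Big).$$
A nonzero term of the inner sum requires $z(u,i)=z(v,i)=1/2$. So the inner sum vanishes for $u\in I$, and a deleted $u\in I$ contributes at least $w(u)$.

For $u\in F$, (I1) and $(\ast)$ give $x(u)=z(u,i)=1/2$ for one color $i$. By $(\ast\ast)$, $d'(u)=p(u,i)+\sum_vy(uv,i)$. Thus $c(u)\ge d'(u)/2\ge\frac12\sum_vy(uv,i)$, and $u$ contributes a nonnegative amount.

(b) Since $z$ is feasible for the old state,
$$\mathrm{lp}+g=\mathrm{cost}_{d',p}(z)\ge\mathrm{lp}+\sum_v(d'(v)-d(v))x(v).$$
Now use $(\ast)$.

(c) Write $x^1$ for the deletion values of $z^1$. By (I1),
$$\mathrm{lp}+g=\mathrm{cost}_{\lambda w,p}(z^1)\ge\mathrm{lp}+\varepsilon\sum_vw(v)x^1(v).$$
Each set of the packing contains a path from $N[Z]$ to $T$. If every vertex of this path has a color of value $1$ in $z^1$, then its end lies in $T\cap I$ by $(\ast)$. Otherwise, the first vertex $v$ without such a color has a neighbor with one, and so $x^1(v)\ge1/2$. The packing therefore has value at most $w(T\cap I)+2\sum_vw(v)x^1(v)$. ∎

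Let $\Pi$ be the total weight of the vertices outside $S$ removed by Delete operations in a run. Define the *progress* of an operation as the weight of the vertices of $T$ that it removes from $U$, plus $2g/\varepsilon$ if it is a Fix.

**Lemma 3.3.** *A correct run deletes weight at most $(3+2\sqrt2+O(\varepsilon))w(S)+5\Pi$. Its total progress is at most $w(T)+\frac5\varepsilon(w(S)+\Pi)$.*

*Proof.* Track the sums of $\mathrm{ref}$ and $\mathrm{lp}$ over the current parts.

Delete$(W)$ decreases $\mathrm{ref}$ by at least $\lambda w(W\cap S)$. It decreases $\mathrm{lp}$ by at most $\lambda w(W)$, since a fractional labeling extends by $x=1$ on $W$. So it increases the nonnegative gap $\mathrm{ref}-\mathrm{lp}$ by at most $\lambda w(W\setminus S)$. Fix decreases the gap by at least $g$, and Finish does not increase it. Hence
$$\sum g\le\lambda(w(S)+\Pi).$$
This proves the bound on progress.

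The vertices deleted by settling, and the vertices of $S$ removed by Delete, are paid for by decreases of $\mathrm{ref}$. This follows from Lemma 3.2(a) for Fix and from $\mathrm{lp}\le\mathrm{ref}$ for Finish. Their total weight is at most $\lambda w(S)$.

A vertex $v$ deleted as a member of some $F$ has had its price raised by at least $(\kappa-\varepsilon)w(v)$, always in operations where $v\notin I$. By Lemma 3.2(b), these vertices weigh at most $2\sum g/(\kappa-\varepsilon)$ in total.

The solution thus weighs at most
$$\Big(\lambda+\frac{2\lambda}{\kappa-\varepsilon}\Big)w(S)+\Big(1+\frac{2\lambda}{\kappa-\varepsilon}\Big)\Pi.$$
The first coefficient is $3+2\sqrt2+O(\varepsilon)$, and the second is at most $5$. ∎

It remains to find a correct run in which $\Pi$ is small.

#### 3.5.2 Fine nodes produce larger flows

A node of positive value is *fine* if its random path $P$ satisfies
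$$\Pr[P\text{ has a heavy vertex}]\le1/k\quad\text{and}\quad\Pr[\text{some block of }P\text{ avoids }S]\le1/k.$$
All other nodes are *coarse*.

A flow of value $s$ in $G[U]$ with endpoint law $\pi$ is *linked* if there are random paths $L_b$ in $G[U]$, each either empty or leading from $b$ to $T$, such that for $b\sim\pi$,
$$\Pr[L_b\ne\emptyset]\ge1/2\quad\text{and}\quad\Pr[v\in L_b]\le w(v)/s\ \text{ for all }v.$$
A node is linked if its flow is linked or its value is $0$. Every $X$-flow is linked, by taking $L_b=(b)$. A linked node satisfies
$$w(T\cap U)\ge s/2.\tag{3}$$

**Lemma 3.4.** *The children of a fine node of value $s$ are linked and have total value at least $4s$.*

*Proof.* Let $W$ be the set removed by refinement, and let $P,Q$ be independent paths of the flow. Then $\mathbb E|P\cap W|\le w(W)/s\le C_1$.

Suppose that refinement does not stop early. Then every final part $V_i$ has $\nu(V_i)\le2^{-D}$. Let $q_i=\Pr[P\text{ meets }V_i]$. A path passes between different parts only through $W$, so $\sum_iq_i\le1+C_1$.

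With probability at most $2/k$, one of $P,Q$ has a heavy vertex. With probability at most $2C_1/k$, one of them touches a non-heavy vertex of $W$ on the other. If they touch and neither event occurs, their crossing point lies in a part that both paths meet. This has probability at most
$$\sum_i\min\{q_i^2,2^{-D}\}\le2^{-D/2}\sum_iq_i\le\gamma/2.$$
Since $(2+2C_1)/k\le\gamma/2$, this contradicts Lemma 2.1. So refinement stops early, and the inherited values sum to at least $4s$.

It remains to show that a flow inherited by a part $U'$ is linked. Its value is at most $4s$, and its endpoint law satisfies $\pi'\le2^{D+2}\nu$.

Call a touching pair $(P,Q)$ *good* if $P$ has no heavy vertex, every block of $P$ meets $S$, and the crossing point lies in a block that avoids $W$. The probability of a touching pair that is not good is at most
$$\frac2k+\frac1k+\frac{2C_1}k.$$
The three terms account for the two events in the definition of a fine node, for the leftover of $P$, and for the blocks meeting $W$.

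Given $b$, sample $(P,Q)$ conditioned on having crossing point $b$. If the pair is good, let $L_b$ run inside the block from $b$ to a vertex of $S$. This path avoids $W$, so it stays in $U'$. Otherwise let $L_b$ be empty.

For $b\sim\pi'$, the law of $(P,Q)$ has density at most $2^{D+2}$ with respect to its original law. Hence
$$\Pr[L_b=\emptyset]\le2^{D+2}(3+2C_1)/k\le1/2.$$
If $v\in L_b$, then $v\in P$ and the crossing point lies in the block of $v$, which has mass less than $2/k$. Therefore
$$\Pr[v\in L_b]\le2^{D+2}\cdot\frac{w(v)}s\cdot\frac2k\le\frac{w(v)}{4s}.\qquad∎$$

#### 3.5.3 Coarse nodes produce progress

**Lemma 3.5.** *Take linked coarse descendants of a node, all at the same depth $j\le R$, with total value $b$. Depending on the samples, one can choose a batch whose seed colorings agree with $\chi^*$ and whose expected progress is at least $\delta b$. The union $Y$ of its discarded sets satisfies $\mathbb E\,w(Y\setminus S)\le2\varepsilon\,\mathbb E\,w(Y\cap S)$.*

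*Proof.* Consider one of these descendants, with value $s>0$ and samples $u,B,Y$.

*Case 1: with probability at least $\varepsilon/k^2$, one of $\{u\}$ and $B$ exists and avoids $S$.* Whenever this happens, choose such a set as a seed $Z$ and color it according to $\chi^*$.

Draw a path $P$ of the flow, and let $a$ be its last endpoint. Draw an independent $a'\sim\pi$, an independent path $P_{aa'}$, and the path $L_{a'}$. With probability at least $1/(2k)$, $P$ touches $Z$ and $L_{a'}$ is nonempty. In that event, $P\cup P_{aa'}\cup L_{a'}$ is connected and meets both $N[Z]$ and $T$.

Each vertex $v$ lies in this union with probability at most $3w(v)/s$. Scaling the probabilities by $s/3$ gives a packing of value at least $s/(6k)$ inside the descendant. Averaged over the samples, its value is at least $\delta s$.

*Case 2: otherwise.* The probability that some block avoids $S$ is then at most $1/k$, since $B$ selects any given block with probability $1/k$. As the node is coarse, $q=\Pr[u\text{ exists}]>1/k$. Also $\Pr[u\text{ exists and }u\notin S]\le\varepsilon q$.

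We discard $Y$. By its definition,
$$\mathbb E\,w(Y\setminus S)\le\varepsilon qs\quad\text{and}\quad\mathbb E\,w(Y\cap S)\ge qs/2\ge\delta s.$$

The descendants are disjoint. So the packings from Case 1 avoid the discarded sets and together form one packing. By Lemma 3.2(c), the Fix makes progress at least its value. Adding the progress of the discards proves the lemma. ∎

#### 3.5.4 Putting everything together

We construct a correct run in *phases*. A phase starts at a call that has a root node and reaches step 3. Let $s_0$ be the value of this node.

Let level $0$ consist of the root node, and let level $j+1$ consist of the children of the fine nodes of level $j$. All these nodes are linked, by Lemma 3.4. Let $a_j$ and $b_j$ be the total values of the fine and the coarse nodes of level $j$, respectively. Then
$$a_{j+1}+b_{j+1}\ge4a_j.$$

Let $J$ be the first level with $b_J\ge a_J$. Before that level, $a_j$ at least doubles at every step. Since $a_j\le w(V(G))$, the level $J$ exists. Moreover,
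$$b_J\ge s_0\qquad\text{and}\qquad b_J\ge2^{J-j}a_j\quad(j<J).\tag{4}$$

*Short phase: $J\le R$.* At the root node, apply the batch of Lemma 3.5 to the coarse nodes of level $J$. The split appended to the list has a separator of weight at most $Cs_0\le Cb_J$.

*Long phase: $J>R$.* Choose step 3 at every fine node of the levels below $J-R$. At each fine node of level $J-R$, apply the batch of Lemma 3.5 to its coarse descendants in level $J$. At every coarse node reached, apply the empty batch. By (4), refinement deletes total weight at most
$$C_1\sum_{j<J-R}a_j\le C_12^{-R}b_J.$$
If a call in this phase has $U\cap X=\emptyset$, it executes Finish instead. By (3), its progress is at least half the total value of the level-$J$ nodes inside $U$.

In both cases, conditioned on the past, the phase makes expected progress at least $\delta b_J$. All calls following the phase have root nodes. Each of them finishes, executes step 2, or starts a new phase, so the run is completely defined.

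When step 2 is executed, all entries of the list, except possibly the first, were appended by short phases. Each short phase contributes to at most one such list. The lightest separator in the list therefore weighs at most $C/(K-1)$ times the sum of $b_J$ over these phases.

By (1), the expected total weight deleted in steps 2 and 3 is thus at most $\varepsilon^2$ times the expected total progress. By Lemma 3.5, the discarded sets have expected weight at most $2\varepsilon w(S)$ outside $S$. Lemma 3.3 now gives
$$\mathbb E\,\Pi\le2\varepsilon w(S)+\varepsilon^2\big(w(S)+w(X)\big)+5\varepsilon\big(w(S)+\mathbb E\,\Pi\big).$$
Since $5\varepsilon<1/2$, we get $\mathbb E\,\Pi=O(\varepsilon)(w(S)+w(X))$. The first statement of Lemma 3.3 proves Proposition 3.1, and hence Theorem 1.1. ∎

## 4 A lower bound for segment graphs

*Proof of Theorem 1.2.* Let $G$ be an instance of Vertex Cover with $n$ vertices and optimum $\tau$. By the Nemhauser–Trotter reduction [NT75], we may assume that the all-$\frac12$ vector is optimal for its linear relaxation. Then $G$ has a fractional perfect matching, and hence a spanning subgraph consisting of disjoint edges and some number $q$ of disjoint odd cycles. Thus $\tau\ge(n+q)/2$, and a maximum matching $M$ satisfies
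$$n-|M|\le\tau.\tag{5}$$

For each $v\in V(G)$, create a horizontal segment $h_v$ and a vertical segment $g_v$. Add $2n$ spare segments in each direction. Arrange all these segments as a complete grid, with the segments of matched vertices consecutive in both directions.

We declare two kinds of *conflicts* and attach a gadget to each.

- For every ordered pair $(u,v)$ with $uv\in E(G)$, the segments $h_u,g_v$ conflict. Add a tiny horizontal segment through their crossing, forming a triangle.
- For every $uv\in M$, the segments $h_u,h_v$ conflict, and so do $g_u,g_v$. Join each such pair by two short overlapping perpendicular segments that meet nothing else, forming a path with three edges.

Deleting $h_v$ and $g_v$ for all $v$ in a vertex cover hits every conflict. What remains is a biclique with pendant or isolated paths. So the segment graph has an OCT of size at most $2\tau$.

Let $S'$ be an OCT of size at most $2\rho\tau$. If $|S'|\ge2n$, then $n\le\rho\tau$ and we output $V(G)$. Otherwise a spare segment survives in each direction. Each conflict then lies on a triangle or a $5$-cycle formed with its gadget and, in the second case, a surviving spare. Replacing each gadget segment in $S'$ by a segment of its conflict, we may assume that $S'$ hits every conflict.

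Let $A=\{v:h_v\notin S'\}$ and $B=\{v:g_v\notin S'\}$. The set $I=A\cap B$ is independent in $G$. Each matched pair and each unmatched vertex contributes at most $1$ to $|A|+|B|$, or $2$ if it contains a vertex of $I$. By (5), $|A|+|B|\le\tau+|I|$. Hence
$$2\rho\tau\ge2n-\tau-|I|,$$
which gives $n-|I|\le(2\rho+1)\tau-n$. Averaging this with $n-|I|\le n$ shows that the vertex cover $V(G)\setminus I$ has size at most $(\rho+\frac12)\tau$. ∎

## 5 Generalizations

The algorithm does not need every edge to demand different colors. In a *signed graph*, each edge demands that its endpoints receive either equal or different colors. The graph is *balanced* if all demands can be met.

**Theorem 5.1.** *For every $H$ and $\varepsilon>0$, minimum-weight vertex deletion to a balanced graph has a randomized polynomial-time $(3+2\sqrt2+\varepsilon)$-approximation on signed graphs whose underlying graph is $H$-induced-minor-free.*

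*Proof.* Use the constraint $z(u,i)+z(v,j)\le1$ for each pair of colors $(i,j)$ that violates the edge $uv$. Let (I2) require $p(v,i)\ge w(v)$ whenever color $i$ at $v$ would violate an edge to a colored vertex.

A seed is a path, so it still has at most two consistent colorings. In a balanced graph, we can rename the colors at each vertex so that every edge demands equality. The constraint graph on $U\times\{0,1\}$ is then bipartite, so Finish applies. Lemma 3.2 uses only that a color of value $1$ forces one color of value $0$ at each neighbor. The remaining arguments do not involve the signs. ∎

## Appendix A. Proof of Lemma 2.2

Write $G$ for $G[U]$. Constants in this appendix depend only on $H$. Given vertex lengths $\ell$, the length of a path is the sum over all its vertices, and $\mathrm{dist}$ is the resulting distance. Unless stated otherwise, $a,b\sim\nu$ are independent.

**Lemma A.1.** *Suppose that $\ell:V(G)\to[0,1]$ satisfies $\sum_vw(v)\ell(v)\le s$ and $\Pr[\mathrm{dist}(a,b)\ge1/16]\ge1/16$. In polynomial time, one can find a set $W$ of weight $O(s)$ such that every component of $G-W$ has measure at most $1-c$, for a constant $c>0$.*

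*Proof.* We use the following level-set cut. For a set $A$, radii $r<r'$ and $t\in(r,r')$, put
$$I_t=\{v:\mathrm{dist}(A,v)<t\},\qquad W_t=\{v:\mathrm{dist}(A,v)-\ell(v)\le t\le\mathrm{dist}(A,v)\}.$$
Every neighbor of $I_t$ outside $I_t$ lies in $W_t$. By averaging, some $t$ has $w(W_t)\le s/(r'-r)$.

We maintain a remaining induced subgraph and a scale $\Delta$ such that
$$\Pr[\mathrm{dist}(a,b)\ge\Delta]\ge\gamma.\tag{6}$$
Distances and balls $B(v,r)$ refer to the remaining subgraph, and pairs with a removed endpoint have infinite distance. Initially $\Delta=1/16$. Each round doubles $\Delta$.

In a round, put $r=\Delta/25$ and move all vertices of length at least $r$ to $W$. This costs at most $s/r$. If (6) now holds for $2\Delta$, the round is over. Otherwise, we claim that removing at most $m_0=51^2/\gamma$ balls of radius $8r$ makes it hold.

Call a path *short* if its length is less than $2\Delta$. A short path can be divided into at most $51$ subpaths of length less than $2r$. Consider the routings with endpoint law $\nu$ that use only short paths and are empty with probability at most $\gamma$. They form a nonempty compact convex set.

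Choose such a routing $f$ that minimizes the probability that two independent paths touch. This probability is a quadratic form in $f$, and it exceeds $\gamma$ by Lemma 2.1. By first-order optimality, a path of *any* routing in the set touches an independent path of $f$ with probability greater than $\gamma$.

Call $v$ *busy* if a path of $f$ meets $B(v,3r)$ with probability greater than $\gamma/51$. A short path with no busy vertex touches a path of $f$ with probability at most $\gamma$, because the neighborhood of each of its subpaths lies in one such ball. Hence no routing in the set avoids the busy vertices. Removing them therefore makes (6) hold for $2\Delta$.

Take a maximal set of busy vertices at pairwise distance greater than $8r$. A short path meets at most $51$ of their balls of radius $3r$, so there are at most $m_0$ of them. Their balls of radius $8r$ cover all busy vertices. This proves the claim, and a suitable set $A$ of centers can be found by exhaustive search.

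There are now two cases.

- *Some ball $B(v,9r)$ has measure at least $1/(2m_0)$.* Make a level-set cut around $v$ with radii $9r$ and $10r$, add $W_t$ to $W$, and terminate. The set $I_t$ has measure at least $1/(2m_0)$. Its diameter is less than $\Delta$, so by (6) its measure is at most $\sqrt{1-\gamma}$. Every component of $G-W$ is contained in $I_t$ or disjoint from it, so we are done.
- *There is no such ball.* Make a level-set cut around $A$ with radii $8r$ and $9r$. Add $W_t$ to $W$, and remove $I_t\cup W_t$ from the remaining subgraph. The set $I_t$ has measure less than $1/2$ and is cut off by $W$. Invariant (6) holds for $2\Delta$.

If we have not terminated when $\Delta>n$, then (6) shows that every remaining component has measure at most $\sqrt{1-\gamma}$. Each round costs $O(s/\Delta)$, so the total cost is $O(s)$. ∎

**Lemma A.2.** *Given $s>0$, one can find in polynomial time either a flow of value $s/12$ with endpoint law at most $2\nu$, or a set $W$ as in Lemma A.1.*

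*Proof.* Solve the multicommodity flow program that maximizes $\sum_Pf(P)$ subject to $f\ge0$ and
$$\sum_{P\text{ from }a\text{ to }b}f(P)\le\nu(a)\nu(b),\qquad\sum_{P\ni v}f(P)\le w(v)/s.$$

Suppose that its value is less than $7/8$. The dual gives lengths $\ell$, which we may truncate at $1$, with
$$\frac1s\sum_vw(v)\ell(v)+\mathbb E\max\{0,1-\mathrm{dist}(a,b)\}<\frac78.$$
These lengths satisfy the hypotheses of Lemma A.1.

Otherwise, let $\varphi(a,b)$ be the fraction of the demand of $(a,b)$ that is routed. The set $A=\{a:\sum_b\nu(b)\varphi(a,b)\ge2/3\}$ has measure at least $5/8$. Let $\pi$ be $\nu$ conditioned on $A$.

For $a,a'\in A$, we have $\sum_b\nu(b)\min\{\varphi(a,b),\varphi(a',b)\}\ge1/3$. Choose $b$ in proportion to the terms of this sum. Then choose an $a$–$b$ path and an $a'$–$b$ path in proportion to $f$, and shortcut their union to an $a$–$a'$ path. For independent $a,a'\sim\pi$, each half equals a given path $P$ with probability at most $6f(P)$. The resulting routing is a flow of value $s/12$. ∎

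*Proof of Lemma 2.2.* If every component has measure at most $1/2$, take $W=\emptyset$ and value $0$.

Otherwise, try $s=1,2,4,\dots$ as follows. While some component has measure greater than $1/2$, apply Lemma A.2 to it, with $\nu$ restricted and normalized, and remove the returned set. The trial *fails* if a flow is returned. That flow has endpoint law at most $4\nu$. If the trial does not fail, it ends after $O(1)$ iterations with a separator of weight $O(s)$. For $s\ge w(U)$, the set $W=U$ serves as a successful trial.

Take the first successful $s$. If $s>1$, the previous trial supplies a flow of value $s/24$. If $s=1$, arbitrary paths in the component of measure greater than $1/2$ give a flow of value $1$, because all weights are at least $1$. In both cases, the separator weighs at most a constant times the value of the flow.

Finally, group the components into three parts. While there are at least four groups, merge the two lightest; their total measure is at most $1/2$. ∎
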